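\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\step}[1]{\medskip\noindent\textsc{#1}}
\newcommand{\Hone}{\mathcal{H}_1}
\newcommand{\Htwo}{\mathcal{H}_2}
\newcommand{\Hinf}{\mathcal{H}_\infty}
\newcommand{\Lone}{\mathcal{L}_1}
\newcommand{\Ltwo}{\mathcal{L}_2}
\newcommand{\T}{\mathbb{T}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Optimal Linear Source-Channel Coding with Delay Constraint: A Short Proof by Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary source is to be sent over a power-limited Gaussian channel by a causal, linear and time-invariant encoder and decoder. Johannesson, Rantzer, Bernhardsson and Ghulchak showed that the least mean-square error is the minimum of a convex functional of the product of the two filters, and they characterized all optimal pairs. A short proof of their theorem is given, which treats scalar and vector-valued signals at once. Among the factorizations of a given product, a best one exists by weak compactness. Moving an invertible filter from one side of the channel to the other cannot improve it, and this forces its factors to be balanced at almost every frequency. The optimal cost and the optimality conditions follow by taking a square root. No spectral factorization, inner-outer factorization or duality is used.
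\end{abstract}

\section{Introduction}
\IEEEPARstart{W}{hen} an analog source must be reproduced within a fixed delay, source coding and channel coding can in general no longer be separated without loss. Even if the encoder $C$ and the decoder $D$ are linear and time-invariant (LTI), their joint design is a non-convex problem, because the distortion depends on the product $K=DC$.

The main result of Johannesson, Rantzer, Bernhardsson and Ghulchak \cite{JRBG} is that this difficulty disappears when $K$ is taken as the variable. If $K$ is split between the two ends of the channel in the best way, then the channel noise contributes the square of a weighted $1$-norm of $K$, and the remaining problem is convex. This is Theorem~1 of \cite{JRBG} for scalar signals and Theorem~2 for vector-valued signals.

The present paper proves both theorems in full, including attainment, uniqueness and the description of all optimal pairs, by one elementary argument. The known proofs derive a lower bound and then construct causal factors that meet it. Here nothing is constructed and no lower bound is needed in advance. A minimizer is shown to exist, and its cost is read off from a first-order condition.

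Earlier work and the idea of the proof are discussed next. Section~\ref{sec:notation} lists the notation and the textbook facts that are used, and Section~\ref{sec:problem} states the problem. Section~\ref{sec:solution} contains the proof, followed by the scalar and vector forms of the result. Section~\ref{sec:conclusion} concludes. The appendix proves a classical fact that is needed only to write $D$ as $KC^{-1}$ in the scalar case.

\subsection{Previous Research}
The division of the problem into an optimal factorization of $K$ and a convex minimization over $K$ is due to \cite{JRBG} and is kept here. What changes is the treatment of the factorization. In the scalar case, \cite{JRBG} combines the Cauchy--Schwarz inequality with two spectral factorizations, the integrability of $\log|f|$ for nonzero $f\in\Hone$, a division lemma in the Smirnov class and the Riesz factorization $\Hone=\Htwo\cdot\Htwo$. A similar construction is used for feedback control in \cite{JRB}. The vector case has a separate and much longer proof. It involves matrix inner-outer factorization, pointwise singular value decompositions, a Lagrange dual problem, a saddle point analysis and the matrix spectral factorization theorem \cite{WA}.

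That proof could be shortened by quoting the theorem of Sarason \cite{Sarason}, by which a square $K\in\Hone$ is a product $DC$ of $\Htwo$ functions with $D^*D=CC^*$. A rectangular version is given in \cite{BNP}. This only moves the difficulty, since Sarason's theorem is itself derived from operator-valued factorization theory; see \cite{DR}. It is not used below. Its finite-dimensional case comes out as a by-product (Remark~\ref{rem:sarason}).

Two ingredients of the present proof are borrowed. The first is that a factorization of least norm is balanced. For constant matrices this is well known. It is closely tied to the variational formula for the nuclear norm \cite{RFP}, and it is an instance of the Kempf--Ness principle \cite{KN}, as discussed for linear networks in \cite{LM}. Least-norm factorizations of finite circular convolutions, where causality plays no role, are computed in \cite{GLSS}. The second ingredient is the device of Helson and Lowdenslager \cite{HL}: one-sided perturbations of an extremal function annihilate half of the Fourier coefficients of a real function, and hence all of them. The contribution here is to combine the two for causal filters, where they replace the factorization theorems altogether. No earlier proof along these lines is known to the author.

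\subsection{Interpretation of the Argument}
Let $E$ be a stable causal filter with a stable causal inverse. Placing $E^{-1}$ before the channel and $E$ after it leaves the signal path unchanged. Its only effect is to trade transmission power against noise amplification. At an optimum no such trade is profitable, so the transmitted spectrum must be proportional to the decoder's sensitivity to noise. Causality of $E$ appears to leave only half of the perturbations that are needed for this conclusion. Both quantities are Hermitian, however, so half is enough.

\section{Notation}\label{sec:notation}
All functions are matrix-valued and defined on the unit circle $\T$, and relations between them hold almost everywhere. The symbol $\int f$ stands for $\frac{1}{2\pi}\int_{-\pi}^{\pi}f(e^{i\omega})\,d\omega$, and
\[
  \norm{X}_2^2=\int\tr(XX^*),\qquad \norm{X}_1=\int\tr (XX^*)^{1/2},
\]
where the square root is the unique positive semidefinite one. Thus $\norm{\cdot}_1$ is the integral of the nuclear norm. As usual, $\mathcal{H}_p$ is identified with the set of $X\in\mathcal{L}_p$ whose Fourier series has the form $\sum_{k\ge0}X_kz^{-k}$.

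The following textbook facts are used.
\begin{itemize}
\item In a Hilbert space, bounded sequences have weakly convergent subsequences, and continuous convex functions are weakly lower semicontinuous. Hence a continuous, strictly convex function that tends to infinity with the norm has exactly one minimizer.
\item A function in $\Lone$ is determined by its Fourier coefficients.
\item If $C,D\in\Htwo$, then by Parseval's identity $DC\in\Hone$ and
\begin{equation}\label{eq:conv}
  (DC)_k=\sum_{j=0}^{k}D_jC_{k-j},\qquad k\ge0.
\end{equation}
\end{itemize}

\section{Problem Formulation}\label{sec:problem}
The source and the measurement noise have $n_s$ components and spectral factors $S$ and $M$. Their sum is filtered by the $n_t\times n_s$ encoder $C$ and sent over $n_t$ parallel channels, whose independent noises all have the scalar spectral factor $N$. The $n_e\times n_t$ decoder $D$ should reproduce the source as filtered by $P$, where $P=z^{-d}I$ corresponds to a delay of $d$ samples. The error is weighted by the square matrix $W$. Put
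\[
  G=\begin{bmatrix}S & M\end{bmatrix}.
\]
Throughout the paper, $\sigma>0$ and the following assumptions hold:
\begin{enumerate}
\item $S,M,P,N,W,N^{-1},W^{-1}\in\Hinf$.
\item $GG^*=SS^*+MM^*\succeq\varepsilon I$ on $\T$ for some $\varepsilon>0$.
\item $n_t\ge\min\{n_s,n_e\}$.
\end{enumerate}

The \emph{coding problem} is to minimize the distortion
\begin{equation}\label{eq:J}
  J(C,D)=Q(DC)+\norm{WDN}_2^2\in[0,\infty],
\end{equation}
where
\begin{align*}
  Q(K)&=\norm{W(P-K)S}_2^2+\norm{WKM}_2^2\\
      &=\norm{\begin{bmatrix}WPS & 0\end{bmatrix}-WKG}_2^2,
\end{align*}
over $C,D\in\Htwo$ subject to the power constraint
\begin{equation}\label{eq:power}
  \norm{CG}_2^2=\norm{CS}_2^2+\norm{CM}_2^2\le\sigma^2.
\end{equation}
Theorem~1 of \cite{JRBG} concerns scalar signals, and Theorem~2 concerns the case $W=I$, $N=1$.\footnote{Two misprints in \cite{JRBG} are corrected tacitly. The trace is missing from the definition of the $1$-norm, and the matrix form of the second assumption is printed with $F,G$ in place of $S,M$.}

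By the first two assumptions, there is a constant $\kappa$ such that
\begin{equation}\label{eq:bounds}
\begin{gathered}
  \norm{C}_2\le\kappa\norm{CG}_2,\qquad \norm{D}_2\le\kappa\norm{WDN}_2,\\
  \norm{K}_2\le\kappa\norm{WKG}_2
\end{gathered}
\end{equation}
for all measurable $C$, $D$ and $K$ of the appropriate sizes.

\section{Optimal Linear Encoder and Decoder}\label{sec:solution}

\subsection{Optimal Factorization}
The product of the two filters is first held fixed, so that only the last term of (\ref{eq:J}) can vary.

\begin{lem}[Optimal factorization]\label{lem:fact}
Let $K\in\Htwo$ be $n_e\times n_s$ and put $X=WKNG$. Call $C,D\in\Htwo$ feasible if $DC=K$ and $\norm{CG}_2\le\sigma$. Then the cost $\norm{WDN}_2^2$ attains a minimum over the feasible pairs, and this minimum is $\norm{X}_1^2/\sigma^2$.

If $K\neq0$, the minimizers are exactly the pairs $C,D\in\Htwo$ with
\begin{gather}
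  DC=K,\qquad \norm{CG}_2=\sigma,\label{eq:opt1}\\
  (WDN)(WDN)^*=\frac{\norm{X}_1}{\sigma^2}\,(XX^*)^{1/2}.\label{eq:opt2}
\end{gather}
If $K=0$, they are the pairs with $D=0$ and $\norm{CG}_2\le\sigma$.
\end{lem}

\begin{IEEEproof}
The case $K=0$ is clear from (\ref{eq:bounds}), so let $K\neq0$.

\step{Existence:}
By the third assumption, one of the products $K\cdot I$ and $I\cdot K$ can be padded with zeros to a factorization with inner dimension $n_t$. Scaling $C$ down and $D$ up makes it feasible. A minimizing sequence of feasible pairs is bounded in $\Htwo\times\Htwo$ by (\ref{eq:bounds}), so a subsequence has a weak limit $(C,D)$. Along it every Fourier coefficient converges, and the sums in (\ref{eq:conv}) are finite, so $DC=K$. By weak lower semicontinuity of the power and the cost, $(C,D)$ is a minimizer.

\step{Balance:}
Let $(C,D)$ be any minimizer, and put
\[
  A=WDN,\qquad B=CG,\qquad \mu=\norm{A}_2/\sigma>0.
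\]
Every factorization $K=D'C'$ in $\Htwo$ can be scaled to have power $\sigma^2$, so
\begin{equation}\label{eq:product}
  \norm{WD'N}_2^2\,\norm{C'G}_2^2\ge\sigma^2\norm{A}_2^2.
\end{equation}
The choice $(C',D')=(C,D)$ shows that $\norm{B}_2=\sigma$. Next, let $F=z^{-k}Z$, where $k\ge0$ and $Z$ is a constant complex $n_t\times n_t$ matrix. For real $t$ we have $e^{\pm tF}\in\Hinf$, so we may choose
\[
  C'=e^{-tF}C,\qquad D'=De^{tF}.
\]
Since $N$ is scalar and $e^{tF}=I+tF+O(t^2)$ uniformly on $\T$, the left side of (\ref{eq:product}) is then
\begin{multline*}
  \norm{Ae^{tF}}_2^2\,\norm{e^{-tF}B}_2^2\\
  =\sigma^2\norm{A}_2^2+2t\sigma^2\re\int\tr(\Delta F)+O(t^2),
\end{multline*}
where $\Delta=A^*A-\mu^2BB^*\in\Lone$. By (\ref{eq:product}), the coefficient of $t$ vanishes. As $Z$ is arbitrary, $\int z^{-k}\Delta=0$ for all $k\ge0$. As $\Delta$ is Hermitian, taking adjoints gives $\int z^{k}\Delta=0$ as well. Hence $\Delta=0$, that is,
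\begin{equation}\label{eq:balance}
  A^*A=\mu^2BB^*.
\end{equation}

\step{Value:}
Since $AB=X$, it follows from (\ref{eq:balance}) that
\[
  (AA^*)^2=A(A^*A)A^*=\mu^2XX^*,
\]
and therefore $AA^*=\mu(XX^*)^{1/2}$. Integrating the trace gives $\mu^2\sigma^2=\mu\norm{X}_1$, so $\mu=\norm{X}_1/\sigma^2$. Thus every minimizer satisfies (\ref{eq:opt1}) and (\ref{eq:opt2}), and the minimum is $\mu^2\sigma^2=\norm{X}_1^2/\sigma^2$. Conversely, a pair that satisfies (\ref{eq:opt1}) is feasible, and integrating the trace of (\ref{eq:opt2}) shows that it has this cost.
\end{IEEEproof}

\subsection{Equivalent Convex Problem}
The minimum in Lemma~\ref{lem:fact} leads to the functional
\[
  \varphi(K)=Q(K)+\frac{1}{\sigma^2}\norm{WKNG}_1^2.
\]

\begin{thm}\label{thm:main}
The functional $\varphi$ is convex and has a unique minimizer $K$ in $\Htwo$. The coding problem attains its minimum, which equals $\varphi(K)$.

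If $K\neq0$, then $C,D\in\Htwo$ solve the coding problem if and only if (\ref{eq:opt1}) and (\ref{eq:opt2}) hold with $X=WKNG$. If $K=0$, the solutions are $D=0$ together with any $C\in\Htwo$ that satisfies (\ref{eq:power}).
\end{thm}

\begin{IEEEproof}
On $\Htwo$, the quadratic $Q$ is continuous, and by (\ref{eq:bounds}) it is strictly convex and tends to infinity with the norm. The other term of $\varphi$ is the square of a continuous seminorm. Hence $\varphi$ is strictly convex and has a unique minimizer $K$.

Let $C,D\in\Htwo$ satisfy (\ref{eq:power}) and $J(C,D)<\infty$. Then $WDCG\in\Ltwo$, so $DC\in\Hone\cap\Ltwo=\Htwo$ by (\ref{eq:bounds}). Lemma~\ref{lem:fact}, applied to $DC$, gives
\[
  J(C,D)\ge\varphi(DC)\ge\varphi(K).
\]
Both inequalities are equalities if and only if $DC=K$ and $(C,D)$ is a minimizer in Lemma~\ref{lem:fact}. The lemma shows that such pairs exist and that they are the ones stated.
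\end{IEEEproof}

It remains only to write the conditions for $K\neq0$ in the two forms in which they appear in \cite{JRBG}.

\subsection{Scalar Case}
\begin{cor}\label{cor:scalar}
Suppose that all signals are scalar and that the minimizer $K$ of $\varphi$ is not zero. Then $C$ and $D$ solve the coding problem if and only if $C\in\Htwo$, $D=KC^{-1}\in\Htwo$ and
\begin{equation}\label{eq:scalar}
  |C|^2=\frac{\sigma^2}{\norm{WKNG}_1}\,\frac{|WKN|}{\sqrt{|S|^2+|M|^2}}.
\end{equation}
\end{cor}

\begin{IEEEproof}
By Lemma~\ref{lem:zeros}, $K\neq0$ almost everywhere, so $DC=K$ means that $C\neq0$ almost everywhere and $D=KC^{-1}$. With $g=\sqrt{|S|^2+|M|^2}$, condition (\ref{eq:opt2}) then reads
\[
  \frac{|WKN|^2}{|C|^2}=\frac{\norm{X}_1}{\sigma^2}\,|WKN|\,g,
\]
which is (\ref{eq:scalar}). Multiplying (\ref{eq:scalar}) by $g^2$ and integrating shows that it implies $\norm{CG}_2=\sigma$.
\end{IEEEproof}

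Theorem~\ref{thm:main} and Corollary~\ref{cor:scalar} together give all of \cite[Theorem~1]{JRBG}.

\subsection{Vector Case}
For $W=I$ and $N=1$, condition (\ref{eq:opt2}) is
\begin{equation}\label{eq:vector}
  DD^*=\frac{\norm{KG}_1}{\sigma^2}\,(KGG^*K^*)^{1/2}.
\end{equation}
In \cite[Theorem~2]{JRBG}, the matrix $K_iU_o\Sigma U_o^*K_i^*$ stands in place of the square root. There $K=K_iK_o$ is an inner-outer factorization, $HH^*=GG^*$, and $K_oH=U_o\Sigma V^*$ is a singular value decomposition with $\Sigma$ square. That matrix is positive semidefinite, and since $K_i$, $U_o$ and $V$ have orthonormal columns, its square is
\[
  K_iU_o\Sigma^2U_o^*K_i^*=KHH^*K^*=KGG^*K^*.
\]
The two conditions are therefore the same for every choice of these factors, and Theorem~\ref{thm:main} gives all of \cite[Theorem~2]{JRBG}.

\begin{rem}\label{rem:sarason}
The factorization lemmas of \cite{JRBG} allow $K\in\Hone$. The theorem does not need this, but it follows easily, because $K\in\Htwo$ was used in Lemma~\ref{lem:fact} only to find one factorization. If $K\in\Hone$, its Fej\'er means lie in $\Htwo$, have $1$-norm at most $\norm{K}_1$, and converge to $K$ coefficientwise. Lemma~\ref{lem:fact} with $W=I$, $N=1$, $S=I$ and $M=0$ factors them with uniformly bounded $2$-norms, and by (\ref{eq:conv}) a weak limit of these pairs factors $K$. So the lemma holds for $K\in\Hone$. With the same weights and $\sigma^2=\norm{K}_1>0$, equation (\ref{eq:balance}) becomes $D^*D=CC^*$, which is Sarason's theorem for finite matrices.
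\end{rem}

\begin{rem}
The proof shows that optimal filters exist and describes them, but it does not compute them. For that purpose, spectral factorization of (\ref{eq:scalar}) or (\ref{eq:vector}) as in \cite{JRBG} remains the natural tool.
\end{rem}

\section{Conclusion}\label{sec:conclusion}
The convex solution of the linear coding problem has been derived from two observations. Causality makes the constraint $DC=K$ stable under weak limits, so a best factorization exists. Hermitian symmetry makes causal perturbations sufficient to show that it is balanced. Neither observation depends on the dimensions of the signals.

The argument also locates the obstacle in the case of general colored vector noise, which was left open in \cite{JRBG}. If $N$ is a matrix, the first variation involves $NN^*D^*W^*WD$ in place of $A^*A$. This function need not be Hermitian, and the argument then controls only half of the Fourier coefficients of $\Delta$.

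\appendix
The following fact is classical. The proof is the least-norm argument of \cite{HL}, and is included so that no result from the function theory of Hardy spaces has to be quoted.

\begin{lem}\label{lem:zeros}
A scalar $f\in\Htwo$ that is not identically zero is nonzero almost everywhere on $\T$.
\end{lem}

\begin{IEEEproof}
After multiplication by a power of $z$, we may assume that $f_0\neq0$. Consider the closure in $\Htwo$ of the convex set of products $pf$, where $p$ is a polynomial in $z^{-1}$ with constant term $1$, and let $h$ be its element of least norm. Then $h_0=f_0$, and $h$ vanishes almost everywhere on the zero set of $f$. For $k\ge1$ and $c\in\mathbb{C}$, the function $(1+cz^{-k})h$ lies in the same closure, so minimality gives $\int z^{-k}|h|^2=0$. Since $|h|^2$ is real, it is constant, and the constant is nonzero because $h_0\neq0$.
\end{IEEEproof}

\begin{thebibliography}{11}

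\bibitem{JRBG}
E.~Johannesson, A.~Rantzer, B.~Bernhardsson, and A.~Ghulchak, ``Optimal linear joint source-channel coding with delay constraint,'' arXiv:1203.6318, 2012.

\bibitem{JRB}
E.~Johannesson, A.~Rantzer, and B.~Bernhardsson, ``Optimal linear control over channels with signal-to-noise ratio constraints,'' arXiv:1203.6741, 2012.

\bibitem{WA}
N.~Wiener and E.~Akutowicz, ``A factorization of positive Hermitian matrices,'' \emph{J. Math. Mech.}, vol.~8, pp. 111--120, 1959.

\bibitem{Sarason}
D.~Sarason, ``Generalized interpolation in $H^\infty$,'' \emph{Trans. Amer. Math. Soc.}, vol.~127, pp. 179--203, 1967.

\bibitem{BNP}
L.~Baratchart, F.~L. Nazarov, and V.~V. Peller, ``Analytic approximation of matrix functions in $L^p$,'' arXiv:0805.4366, 2008.

\bibitem{DR}
M.~A. Dritschel and J.~Rovnyak, ``The operator Fej\'er-Riesz theorem,'' arXiv:0903.3639, 2009.

\bibitem{RFP}
B.~Recht, M.~Fazel, and P.~A. Parrilo, ``Guaranteed minimum-rank solutions of linear matrix equations via nuclear norm minimization,'' \emph{SIAM Review}, vol.~52, no.~3, pp. 471--501, 2010.

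\bibitem{KN}
G.~Kempf and L.~Ness, ``The length of vectors in representation spaces,'' in \emph{Algebraic Geometry}, Lecture Notes in Mathematics, vol.~732. Springer, 1979, pp. 233--243.

\bibitem{LM}
K.~Lindsey and G.~Menon, ``Regularization implies balancedness in the deep linear network,'' arXiv:2511.01137, 2025.

\bibitem{GLSS}
S.~Gunasekar, J.~Lee, D.~Soudry, and N.~Srebro, ``Implicit bias of gradient descent on linear convolutional networks,'' arXiv:1806.00468, 2018.

\bibitem{HL}
H.~Helson and D.~Lowdenslager, ``Prediction theory and Fourier series in several variables,'' \emph{Acta Math.}, vol.~99, pp. 165--202, 1958.

\end{thebibliography}
\end{document}
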